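\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathsf N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conp}{\xrightarrow{\mathrm p}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}

\title{An elementary proof of the logit asymptotics\\ for imbalanced max-margin classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A max-margin classifier fitted to a high-dimensional Gaussian mixture has Gaussian logits on test data and rectified Gaussian logits on training data. Lyu, Zhou and Zhong proved this, together with the separability threshold and the limits of the margin, parameters and errors. Their proof combines Gordon's comparison inequality with a theorem on projection pursuit.

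In this paper, we prove their theorem in full with neither tool. The rectification comes from a second moment computation that is valid for every data distribution. It leaves three unknown scalars. To find them, we write the classifier as the projection of a Gaussian vector onto an independent polytope. Translation invariance, rotation invariance and Stein's formula then give one equation each, and these are the optimality conditions of the limiting variational problem.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Imbalanced classification, support vector machine, logit distribution, leave-one-out, Stein's formula}

\tableofcontents

\section{Introduction}

Linear classifiers are often fitted to data whose dimension is comparable to the sample size, and whose classes have unequal sizes. The basic model for this situation is the two-component Gaussian mixture (2-GMM). The data $(x_i,y_i)\in\R^d\times\{\pm1\}$, $i\le n$, are i.i.d.\ with
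\begin{equation}\label{eq:model}
\P(y_i=\pm1)=\pi_\pm,\qquad x_i=y_i\mu+z_i,\qquad z_i\sim\N(0,I_d)\ \text{independent of }y_i .
\end{equation}
Here $\pi_+=1-\pi_-\in(0,1)$ and $m:=\|\mu\|>0$ are fixed, and $n/d\to\delta\in(0,\infty)$. Given $\tau>0$, put $s(+1)=\tau$ and $s(-1)=1$. The margin-rebalanced support vector machine (SVM) solves
\begin{equation}\label{eq:svm}
\hat\kappa=\max_{\|\beta\|\le1,\ \beta_0\in\R}\ \min_{i\le n}\ \frac{y_i(\ip{x_i}{\beta}+\beta_0)}{s(y_i)} .
\end{equation}
A solution $(\hat\beta,\hat\beta_0)$ assigns to $x$ the logit $\hat f(x)=\ip{x}{\hat\beta}+\hat\beta_0$. The main theorem of Lyu, Zhou and Zhong \cite{LZZ} describes this classifier exactly in the limit.

\begin{thm}[Informal version of Theorem~\ref{thm:main}]
The data are separable below an explicit critical value of $\delta$ and not above it. Below it, $\hat\kappa$, $\hat\beta_0$ and the cosine $\hat\rho$ between $\hat\beta$ and $\mu$ converge to the solution of a variational problem. In each class the test logits are asymptotically Gaussian, and the training logits follow the same Gaussian law clipped at the margin.
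\end{thm}

\paragraph{Challenges of the comparison method.}
The proof in \cite{LZZ} goes through the convex Gaussian minimax theorem (CGMT) \cite{Gordon,TOH}. That theorem compares optimal values over compact sets. One must therefore truncate the intercept, simplify an auxiliary minimax problem, apply a uniform law of large numbers, and track the sign of the limit. This yields the margin. The other parameters and the training logits need a second major input, a uniform Wasserstein bound on all projections of a Gaussian cloud \cite[Theorem 4.3]{MZ}, followed by a coupling argument.

\paragraph{Our goal.}
We prove the same theorem by working with the SVM solution directly. Two questions organize the argument.
\begin{enumerate}
\item[\texttt{Q1}.] Why are the training logits a clipped copy of the test logits?
\item[\texttt{Q2}.] Where do the equations for the limiting parameters come from?
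\end{enumerate}

\subsection{Rectification via slack points}

A training point strictly beyond the margin can be deleted without changing the classifier, so it behaves like a test point. Every other training point lies exactly on the margin. A short second moment computation (Lemma~\ref{lem:slack}) makes this precise and answers \texttt{Q1}. In the 2-GMM it says that the noise projections $v_i=y_i\ip{z_i}{\hat\beta}$ in class $\pm1$ are approximately distributed as
\[
\max\{G,\hat a_\pm\},\qquad\text{where } G\sim\N(0,1)\ \text{ and }\ \hat a_\pm=\min_{i:\,y_i=\pm1}v_i .
\]
We obtain this \emph{before} knowing that any parameter converges. Only the three scalars $\hat\rho,\hat a_+,\hat a_-$ remain to be found.

\subsection{Three identities determine the limit}

Let $\Delta$ be the difference of the two sample means, and let $K$ be the difference of the convex hulls of the two centered classes. Then $\hat\beta$ is the direction of the point of $\Delta+K$ nearest to the origin. Given the labels, $\Delta$ is Gaussian and independent of $K$. Three observations answer \texttt{Q2}.
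\begin{itemize}
\item \textit{Translation.} The direction $\hat\beta$ is independent of the overall mean of the noise. Hence the $v_i$ have nearly the same sum in both classes.
\item \textit{Rotation.} The part of $\hat\beta$ orthogonal to $\Delta$ is isotropic. This expresses the common sum through $\hat\rho$.
\item \textit{Stein's formula.} The divergence of the nearest point, as a function of $\Delta$, is $d+2$ minus the number of support vectors. This expresses that number through the margin and the common sum.
\end{itemize}
The rectified law evaluates the two sums and the number of support vectors. The three resulting equations are the Lagrange conditions for maximizing a linear function over a strictly convex set in $\R^3$. The phase transition then follows because the margin is Lipschitz in $\mu$. Table~\ref{tab} compares the two proofs.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l}
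 & \textbf{Proof in \cite{LZZ}} & \textbf{This paper}\\ \hline
Training logits & projection pursuit theorem, coupling & one second moment\\
Parameters & projection pursuit theorem & three identities\\
Margin, threshold & CGMT, uniform law of large numbers & same identities, continuity in $m$\\
Negative margin & second use of Gordon's inequality & convexity, a net argument\\
Variational problem & optimality conditions in $L^2$ & pointwise inequality, calculus in $\R^3$
\end{tabular}
\caption{The tools behind each part of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

\section{Related work}

\paragraph{High-dimensional asymptotics.}
For random labels, the limiting margin goes back to Gardner \cite{Gardner} and the rectified law to Kepler and Abbott \cite{KA88}; see \cite{ST,Stojnic} for proofs of Gardner's formula. For the 2-GMM with $\tau=1$, Kammoun and Alouini \cite{KA} obtained the threshold and the limiting parameters. Related results appear in \cite{DKT,Mignacco,Kini,MRSY}, and Montanari and Zhou \cite{MZ} found the margin distribution in a single-index model. The rigorous analyses of the hard-margin SVM on Gaussian mixtures that we know all rest on Gordon's inequality. Liu \cite{Liu} derives equations for the soft-margin SVM by a heuristic leave-one-out calculation. The theorem proved here, the system \eqref{eq:system} and the elimination of $\tau$ are all due to \cite{LZZ}. Our contribution is the proof.

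\paragraph{Compression and random hulls.}
Deleting a point that does not support the solution is a classical device \cite{Efron,Vapnik}. Campi and Garatti \cite{CG} show, for general data, that the fraction of supporting points estimates the probability that a new point changes the solution. For Poisson samples, variance identities of the type behind Lemma~\ref{lem:slack} are due to Baldin and Rei\ss{} \cite{BR} and to Last and Molchanov \cite{LM}. That lemma is a fixed sample size variant of their idea, and we prove it directly.

\paragraph{Projections and Stein's formula.}
The nearest point form of the SVM is standard \cite{BB}. So is the link between the divergence of a polyhedral projection and the dimension of a face \cite{MW}. The variance bound for Stein's formula comes from \cite{Stein,BZ}. Closest in spirit to our identities is the work of Bellec \cite{Bellec}, who uses Gaussian integration by parts to relate observable quantities of regularized M-estimators. Rotation invariance is used in a similar way in \cite{EK}, and Lemma~\ref{lem:net} is a form of Kashin's theorem \cite{Kashin}. What appears to be new is that these facts, applied to the pair $(\Delta,K)$, give a closed system of equations for the SVM.

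\section{Preliminaries}\label{sec:prelim}

\subsection{SVM as a nearest point problem}

Consider any finite sample containing both labels. Let $I_\pm=\{i:y_i=\pm1\}$ and $n_\pm=|I_\pm|$, and put
\[
\cP=\conv\{x_i\}_{i\in I_+}-\conv\{x_i\}_{i\in I_-},\qquad
t_\pm(\beta)=\min_{i\in I_\pm}y_i\ip{x_i}{\beta}.
\]
Let $w$ be the point of $\cP$ nearest to the origin, and let $\hat\gamma=\|w\|$. Given a triple $\theta=(\beta,t_+,t_-)$ with $\|\beta\|=1$ and $t_++t_->0$, call a point $(x,y)$ \emph{active} if $y\ip{x}{\beta}=t_y$, and \emph{slack} if $y\ip{x}{\beta}>t_y$.

\begin{lem}\label{lem:geom}
\begin{enumerate}[label=(\alph*)]
\item For fixed $\beta$, the best intercept $\beta_0$ in \eqref{eq:svm} and the resulting margin $\kappa$ are determined by $s(y)\kappa-y\beta_0=t_y(\beta)$ for $y=\pm1$. Thus $(1+\tau)\kappa=t_+(\beta)+t_-(\beta)$.
\item We have $(1+\tau)\hat\kappa=\hat\gamma$. The sample is linearly separable if and only if $w\ne0$, and then $\hat\beta=w/\|w\|$.
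\item The sample is separable with $(\hat\beta,t_+(\hat\beta),t_-(\hat\beta))=\theta$ if and only if every sample point is active or slack for $\theta$ and
\[
(t_++t_-)\beta\in\conv\{x_i:i\in I_+\text{ active}\}-\conv\{x_i:i\in I_-\text{ active}\}.
\]
\end{enumerate}
\end{lem}

For a separable sample $D$ with both labels, write $\theta(D)=(\hat\beta,t_+(\hat\beta),t_-(\hat\beta))$. For any other sample write $\theta(D)=\dagger$, and declare that no point is slack for $\dagger$. Inserting or deleting a slack point does not affect the criterion in (c). Hence, writing $D+\omega$ for $D$ with the point $\omega$ added,
\begin{equation}\label{eq:stable}
\omega\text{ is slack for }\theta(D)\text{ or for }\theta(D+\omega)\quad\Longrightarrow\quad\theta(D)=\theta(D+\omega).
\end{equation}

\subsection{Separating the class means}\label{sec:means}

In the model \eqref{eq:model}, let $\bar z_\pm$ be the mean of the $z_i$ over $I_\pm$, and let $\bar z$ be their mean over the whole sample. Define
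\begin{gather*}
\eta=\bar z_+-\bar z_-,\qquad \Delta=2\mu+\eta,\qquad \sigma^2=\frac1{n_+}+\frac1{n_-}=\frac{n}{n_+n_-},\\
\tilde z_i=z_i-\bar z_{y_i},\qquad K=\conv\{\tilde z_i\}_{i\in I_+}-\conv\{\tilde z_i\}_{i\in I_-}.
\end{gather*}
Then $\cP=\Delta+K$ and $0\in K$. So $w=\Delta+\Pi_K(-\Delta)$, where $\Pi_K$ is the projection onto $K$, and $\|w\|\le\|\Delta\|$. For fixed $K$ the map $\Delta\mapsto w$ is $1$-Lipschitz, as $\mathrm{Id}-\Pi_K$ is for any closed convex set.

Given the labels, $\bar z\sim\N(0,I_d/n)$, $\eta\sim\N(0,\sigma^2I_d)$ and the family $(\tilde z_i)$ are independent, being jointly Gaussian and uncorrelated. The law of $K$ is invariant under orthogonal maps. By the law of large numbers,
\begin{equation}\label{eq:lln}
n\sigma^2\conp\frac1{\pi_+\pi_-},\qquad \|\eta\|^2-d\sigma^2\conp0,\qquad\ip{\mu}{\eta}\conp0 .
\end{equation}

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm, $(\cdot)_+$ for the positive part, $\Phi$ for the standard normal distribution function, and $W_2$ for the quadratic Wasserstein distance. The variables $Y$ and $G$ are independent, with $\P(Y=\pm1)=\pi_\pm$ and $G\sim\N(0,1)$. ``W.h.p.'' means with probability tending to one. Both labels occur w.h.p.; when they do not, we set $\hat\kappa=0$ as in \cite{LZZ}, and otherwise ignore this event.

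Let $\cS$ be the event that both labels occur and the data are separable. We write
\[
U\approx V\qquad\text{if}\qquad (U-V)\ind_{\cS}\conp0 .
\]
This notation assumes nothing about $\P(\cS)$.

\section{Precise asymptotics of the max-margin classifier}\label{sec:main}

The threshold is defined through
\[
H_\kappa(\rho,\beta_0)=\frac{1-\rho^2}{\E\big[(s(Y)\kappa-\rho m+G-\beta_0Y)_+^2\big]},\qquad
\delta^*(\kappa)=\max_{\rho\in[-1,1],\ \beta_0\in\R}H_\kappa(\rho,\beta_0).
\]
The maximum is attained, since $H_\kappa$ is continuous and tends to zero uniformly in $\rho$ as $|\beta_0|\to\infty$. The limiting variational problem, in the unknowns $\rho\in[-1,1]$, $\beta_0,\kappa\in\R$ and $\xi\in L^2$, is
\begin{equation}\label{eq:var}
\text{maximize }\kappa\quad\text{subject to}\quad \rho m+G+Y\beta_0+\sqrt{1-\rho^2}\,\xi\ge s(Y)\kappa\ \text{ a.s.},\quad\E[\xi^2]\le1/\delta .
\end{equation}
Let $(x,y)$ be an independent test point. The empirical and testing logit distributions (ELD and TLD) and the class errors are
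\begin{gather*}
\hat\nu_n=\frac1n\sum_{i=1}^n\delta_{(y_i,\hat f(x_i))},\qquad\hat\nu_n^{\rm test}=\Law(y,\hat f(x)),\\
\mathrm{Err}_+=\P(\hat f(x)\le0\mid y=+1),\qquad \mathrm{Err}_-=\P(\hat f(x)>0\mid y=-1).
\end{gather*}
The last three average over the training data as well.

\begin{thm}[{Separable data; \cite[Theorem 4.1]{LZZ}}]\label{thm:main}
Fix $\pi_+\in(0,1)$, $m>0$ and $\tau>0$, and let $n/d\to\delta\in(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{(Phase transition)} W.h.p.\ the data are linearly separable if $\delta<\delta^*(0)$, and w.h.p.\ they are not if $\delta>\delta^*(0)$.
\item \textbf{(Variational problem)} If $\delta<\delta^*(0)$, then \eqref{eq:var} has a unique solution $(\rho^*,\beta_0^*,\kappa^*,\xi^*)$. It has $\kappa^*>0$, its $\rho^*\in(0,1)$ is the same for all $\tau$, and a.s.
\[
\sqrt{1-\rho^{*2}}\,\xi^*=(s(Y)\kappa^*-\rho^*m-G-Y\beta_0^*)_+ .
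\]
The triple $(\rho^*,\beta_0^*,\kappa^*)$ is the unique maximizer of $\kappa$ subject to $H_\kappa(\rho,\beta_0)\ge\delta$, and $\kappa^*=\sup\{\kappa:\delta^*(\kappa)\ge\delta\}$.
\item \textbf{(Margin convergence)} If $\delta<\delta^*(0)$, then $\hat\kappa\to\kappa^*$ in $L^2$. If $\delta>\delta^*(0)$, there is $\bar\kappa>0$ such that w.h.p.
\[
\max_{\|\beta\|=1,\ \beta_0\in\R}\ \min_{i\le n}\ \frac{y_i(\ip{x_i}{\beta}+\beta_0)}{s(y_i)}\le-\bar\kappa .
\]
\item \textbf{(Parameter convergence)} If $\delta<\delta^*(0)$, then $\hat\rho\conp\rho^*$ and $\hat\beta_0\conp\beta_0^*$.
\item \textbf{(Asymptotic errors)} If $\delta<\delta^*(0)$, then $\mathrm{Err}_\pm\to\Phi(-\rho^*m\mp\beta_0^*)$.
\item \textbf{(ELD/TLD convergence)} If $\delta<\delta^*(0)$, then $W_2(\hat\nu_n,\nu_*)\conp0$ and $\hat\nu_n^{\rm test}\to\nu_*^{\rm test}$ weakly, where
\[
\nu_*=\Law\big(Y,\,Y\max\{s(Y)\kappa^*,\rho^*m+G+Y\beta_0^*\}\big),\qquad
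\nu_*^{\rm test}=\Law\big(Y,\,Y(\rho^*m+G+Y\beta_0^*)\big).
\]
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:main}. It quotes no result of \cite{LZZ}. Beyond basic probability and convexity, it uses three textbook facts, each stated where it is needed. They concern derivatives of Lipschitz maps, nets and the norm of a Gaussian matrix, and convergence in $W_2$.

\section{Discussions}\label{sec:disc}

\paragraph{General data distributions.}
The experiments in \cite{LZZ} show clipped logits on tabular, image and text data, where the 2-GMM does not hold. The first step of our proof accounts for the clipping, though not for the Gaussian shape of the test logits.

\begin{prop}\label{prop:free}
Let the data be i.i.d.\ from any distribution $P$ on $\R^d\times\{\pm1\}$. For all $n$, $d$, $\tau$ and every measurable $h:\{\pm1\}\times\R\to[0,1]$,
\[
\E\bigg[\ind_\cS\Big(\frac1n\sum_{i=1}^nh\big(y_i,y_i\hat f(x_i)\big)-\int h\big(y,\max\{y\hat f(x),s(y)\hat\kappa\}\big)\,dP(x,y)\Big)^2\bigg]\le\frac5{\sqrt n}.
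\]
\end{prop}

\paragraph{Future work.}
Our argument uses the hard margin in Step 1 and isotropy in Step 2, so it is less general than the CGMT. We do not treat the separate results of \cite{LZZ} on logistic regression and on high imbalance. The multiclass SVM also ignores slack points, so Step 1 may be useful for the multiclass conjecture stated there.

\appendix

\section{Preliminaries: Proof for Section~\ref{sec:prelim}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:geom}}]
(a) The objective is $\min\{(t_+(\beta)+\beta_0)/\tau,\ t_-(\beta)-\beta_0\}$. One term increases in $\beta_0$ and the other decreases, so the minimum is largest exactly when they agree.

(b) For $\|\beta\|\le1$,
\[
t_+(\beta)+t_-(\beta)=\min_{p\in\cP}\ip{p}{\beta}\le\ip{w}{\beta}\le\|w\|.
\]
If $w=0$, then $\beta=0$ gives equality. If $w\ne0$, the last inequality is strict unless $\beta=w/\|w\|$. For that $\beta$ equality holds throughout, because $\ip{p}{w}\ge\|w\|^2$ on $\cP$. Separability means $\hat\kappa>0$.

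(c) Suppose $\theta$ is the solution, and write $w=\sum_i\lambda_iy_ix_i$ with $\lambda$ a probability vector on each class. Since $\ip{w}{\beta}=t_++t_-$, the weights vanish at slack points. Conversely, the two conditions give $t_\pm=t_\pm(\beta)$ and $(t_++t_-)\beta\in\cP$. They also give $\|p\|\ge\ip{p}{\beta}\ge t_++t_-$ for all $p\in\cP$. Hence $w=(t_++t_-)\beta$.
\end{proof}

\section{Asymptotics of the SVM: Proofs for Sections~\ref{sec:main} and~\ref{sec:disc}}\label{app:main}

We replace $(\rho,\beta_0,\kappa)$ by $q=(\rho,a_+,a_-)$, where
\begin{equation}\label{eq:change}
a_y=s(y)\kappa-y\beta_0-m\rho\quad(y=\pm1),\qquad\text{so that}\qquad(1+\tau)\kappa=\gamma(q):=2m\rho+a_++a_- .
\end{equation}
This is a linear bijection of $\R^3$, and it removes $\tau$ from the problem. On $\cS$, put $v_i=y_i\ip{z_i}{\hat\beta}$ and $\hat a_\pm=\min_{i\in I_\pm}v_i=t_\pm(\hat\beta)-m\hat\rho$. By Lemma~\ref{lem:geom}, the bijection sends $(\hat\rho,\hat\beta_0,\hat\kappa)$ to $\hat q=(\hat\rho,\hat a_+,\hat a_-)$, and $\hat\gamma=\gamma(\hat q)$. Let $k$ be the number of active training points, that is, those with $v_i=\hat a_{y_i}$.

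The proof has five steps. The first four hold for all $m,\delta>0$.
\[
\left.
\begin{array}{l}
\textbf{Step 1: }\text{rectified law}\\
\textbf{Step 2: }\text{three identities}\\
\textbf{Step 3: }\text{limit problem, with solution }q^*
\end{array}\right\}
\ \Longrightarrow\ \textbf{Step 4: }\hat q\approx q^*
\ \Longrightarrow\ \textbf{Step 5: }\text{phase transition}.
\]

\subsection{Step 1 --- The rectified law}

\begin{lem}[Slack points]\label{lem:slack}
Let $\omega,\omega_1,\omega_2,\dots$ be i.i.d.\ from any distribution on $\R^d\times\{\pm1\}$, and let $\theta_N=\theta(\omega_1,\dots,\omega_N)$. Let $f(\omega;\theta)$ be measurable and vanish unless $\omega$ is slack for $\theta$. Assume $\E f(\omega;\theta)^2\le B$ for each fixed $\theta$, and put $\bar f(\theta)=\E f(\omega;\theta)$. Then
\[
\E\Big[\Big(\frac1n\sum_{i=1}^nf(\omega_i;\theta_n)-\bar f(\theta_n)\Big)^2\Big]\le\frac{eB}{\sqrt n}.
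\]
\end{lem}

\begin{proof}
We have
\begin{align*}
f(\omega_N;\theta_N)^2&=f(\omega_N;\theta_{N-1})^2,\\
f(\omega_N;\theta_N)\,\bar f(\theta_N)&=f(\omega_N;\theta_{N-1})\,\bar f(\theta_{N-1}),\\
f(\omega_{N-1};\theta_N)\,f(\omega_N;\theta_N)&=f(\omega_{N-1};\theta_{N-2})\,f(\omega_N;\theta_{N-2}).
\end{align*}
Indeed, if either side of a line is nonzero, then the points in that line are slack. By \eqref{eq:stable}, used twice for the last line, the two values of $\theta$ in that line then coincide.

On each right side the points are independent of $\theta$. Put $T_N=\sum_{i\le N}f(\omega_i;\theta_N)$ and $c_N=\E\bar f(\theta_N)^2\le B$. By exchangeability, for every $N\ge0$,
\[
\E\big(T_N-n\bar f(\theta_N)\big)^2\le NB+N(N-1)c_{N-2}-2nNc_{N-1}+n^2c_N ,
\]
where terms with a negative index are zero. Multiply by the Poisson weight $p_N=e^{-n}n^N/N!$ and sum over $N$. Since $Np_N=np_{N-1}$, the last three terms contribute $(n^2-2n^2+n^2)\sum_Np_Nc_N=0$. Therefore
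\[
\sum_{N\ge0}p_N\,\E\big(T_N-n\bar f(\theta_N)\big)^2\le nB .
\]
Keep only the term $N=n$, and use Stirling's bound $p_n\ge1/(e\sqrt n)$.
\end{proof}

\begin{lem}[Rectified law]\label{lem:rect}
There is a constant $R$ with $\P(\cS\cap\{\|\hat q\|>R\})\to0$. Moreover, if $h$ is measurable and $|h(y,v;q)|\le C(1+v^2+\|q\|^2)$, then
\[
\frac1n\sum_{i=1}^nh(y_i,v_i;\hat q)\approx\bar h(\hat q),\qquad\text{where }\ \bar h(q)=\E\,h\big(Y,\max\{G,a_Y\};q\big).
\]
\end{lem}

\begin{proof}
A minimum is at most an average, so $\hat a_\pm\le\|\bar z_\pm\|\conp(\pi_\pm\delta)^{-1/2}$. Also $|\hat\rho|\le1$ and $\hat a_++\hat a_-=\hat\gamma-2m\hat\rho\ge-2m$. This gives $R$.

Given $\theta=(\beta,t_+,t_-)$ and $\omega=(x,y)$, put $\rho=\ip{\beta}{\mu}/m$, $a_\pm=t_\pm-m\rho$ and $v=y\ip{x}{\beta}-m\rho$. Then $\omega$ is slack exactly when $v>a_y$. For fixed $\theta$ and a fresh point, $(y,v)$ has the law of $(Y,G)$. So Lemma~\ref{lem:slack} applies, with $B$ depending only on $C$ and $R$, to
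\[
f(\omega;\theta)=\big[h(y,\max\{v,a_y\};q)-h(y,a_y;q)\big]\,\ind\{\|q\|\le R\},\qquad f(\omega;\dagger)=0 .
\]
Training points satisfy $v_i\ge\hat a_{y_i}$. Hence, on $\cS\cap\{\|\hat q\|\le R\}$, the difference in the claim equals the difference bounded in Lemma~\ref{lem:slack} plus $\sum_\pm(n_\pm/n-\pi_\pm)\,h(\pm1,\hat a_\pm;\hat q)$. Both tend to zero in probability.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:free}}]
By Lemma~\ref{lem:geom}(a), $\hat f$ and $\hat\kappa$ are functions of $\theta$, and $(x,y)$ is slack exactly when $y\hat f(x)>s(y)\hat\kappa$. Apply Lemma~\ref{lem:slack} with $B=1$ to $h(y,\max\{y\hat f(x),s(y)\hat\kappa\})-h(y,s(y)\hat\kappa)$. The remainder is at most $|n_+/n-P(y=1)|$, whose $L^2$ norm is at most $1/(2\sqrt n)$. Finally, $(\sqrt e+1/2)^2<5$.
\end{proof}

\subsection{Step 2 --- Three identities}

\begin{lem}\label{lem:three}
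Let $L=\ip{\eta}{\hat\beta}/(n\sigma^2)$. Then
\[
\text{\rm(i)}\ \ \frac1n\sum_{i\in I_\pm}v_i\approx L,\qquad\quad
\text{\rm(ii)}\ \ 2mL\approx\frac{\hat\rho}{\delta},\qquad\quad
\text{\rm(iii)}\ \ \hat\gamma L\approx\frac1\delta-\frac kn .
\]
\end{lem}

\begin{proof}
Condition on the labels, and set $\hat\beta=0$ off $\cS$. Then $\hat\beta$ is a function of $(\Delta,K)$.

\medskip\noindent\textbf{(i) Translation.}
Since $\bar z_\pm=\bar z\pm(n_\mp/n)\eta$,
\[
\frac1n\sum_{i\in I_\pm}v_i=\pm\frac{n_\pm}n\ip{\bar z_\pm}{\hat\beta}=L\pm\frac{n_\pm}n\ip{\bar z}{\hat\beta}.
\]
The vector $\bar z$ is independent of $\hat\beta$, so $\E\ip{\bar z}{\hat\beta}^2\le1/n$.

\medskip\noindent\textbf{(ii) Rotation.}
Condition also on $\eta$. If an orthogonal map $Q$ fixes $\Delta$, then replacing $K$ by $QK$ replaces $\hat\beta$ by $Q\hat\beta$. So the law of $\hat\beta$ is invariant under all such $Q$. It follows that $\ip{u}{\hat\beta}$ has conditional second moment at most $\|u\|^2/(d-1)$ for each $u\perp\Delta$. Take
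\[
u=\ip{\eta}{\Delta}\,\mu-\ip{\mu}{\Delta}\,\eta .
\]
By \eqref{eq:lln}, $\|u\|=O_\P(1)$, $\ip{\eta}{\Delta}=d\sigma^2+o_\P(1)$ and $\ip{\mu}{\Delta}=2m^2+o_\P(1)$. Thus $d\sigma^2m\hat\rho\approx2m^2\ip{\eta}{\hat\beta}$. Divide by $mn\sigma^2$.

\medskip\noindent\textbf{(iii) Stein's formula.}
Condition instead on $(\tilde z_i)$. Write $\eta=\sigma\zeta$ with $\zeta\sim\N(0,I_d)$, and $w=W(\zeta)$. The map $W$ is $\sigma$-Lipschitz and $\|W\|\le\|\Delta\|$. By Lemma~\ref{lem:stein}, the conditional second moment of $\ip{\eta}{w}-\sigma\dv W$ is at most $\sigma^2(4m^2+2d\sigma^2)$, which tends to zero in probability. We claim that
\begin{equation}\label{eq:div}
\dv W=\sigma(d-k+2)\qquad\text{a.s.\ on }\cS .
\end{equation}
Since $w=\hat\gamma\hat\beta$, this gives $\hat\gamma\ip{\eta}{\hat\beta}\approx\sigma^2(d-k+2)$. Dividing by $n\sigma^2$ then proves (iii).

To prove \eqref{eq:div}, fix an index set $A$ meeting both classes, and indices $j_\pm\in A\cap I_\pm$. Let $V_A$ be the span of the $|A|-2$ vectors
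\[
x_i-x_{j_{y_i}}=\tilde z_i-\tilde z_{j_{y_i}},\qquad i\in A\setminus\{j_+,j_-\}.
\]
This space does not depend on $\zeta$. Before conditioning on $(\tilde z_i)$, these vectors have a joint density, so a.s.\ $\dim V_A=\min\{|A|-2,d\}$.

Consider the set of $\zeta$ for which $w\ne0$ and the active set is $A$. There $w\perp V_A$, because active points of one class have the same inner product with $\hat\beta$. In particular $\dim V_A<d$, so $\dim V_A=k-2$. By Lemma~\ref{lem:geom}(c), we also have $w\in x_{j_+}-x_{j_-}+V_A$. Therefore, on this set,
\[
W(\zeta)=\Pi_{V_A^\perp}\big(2\mu+\sigma\zeta+\tilde z_{j_+}-\tilde z_{j_-}\big).
\]
Lipschitz maps are differentiable almost everywhere, and two of them have the same derivative at almost every point where they agree \cite[Section 3.1]{EG}. So $\dv W=\sigma\dim V_A^\perp$ almost everywhere on this set. There are finitely many $A$, and \eqref{eq:div} follows.
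\end{proof}

\subsection{Step 3 --- The limit problem}

Let $g_1(a)=\E(a-G)_+=\E\max\{G,a\}$ and $g_2(a)=\E(a-G)_+^2$. Then $g_2'=2g_1>0$ and $g_1'=\Phi>0$. Gaussian integration by parts gives $g_2(a)=\Phi(a)+ag_1(a)$. Define the smooth, strictly convex function
\[
F(q)=\pi_+g_2(a_+)+\pi_-g_2(a_-)-\frac{1-\rho^2}{\delta}.
\]

\begin{lem}\label{lem:limit}
The linear function $\gamma$ has a unique maximizer $q^*$ on $\{F\le0\}$. It is the only solution in $\R^3$ of
\begin{equation}\label{eq:system}
F(q)=0,\qquad\pi_+g_1(a_+)=\pi_-g_1(a_-)=\frac{\rho}{2m\delta}.
\end{equation}
The value $\gamma^*(m)=\gamma(q^*)$ is continuous and nondecreasing in $m$. It is positive if $\delta<\delta^*(0)$ and negative if $\delta>\delta^*(0)$. Theorem~\ref{thm:main}(b) holds, with $(\rho^*,\beta_0^*,\kappa^*)$ corresponding to $q^*$ under \eqref{eq:change}.
\end{lem}

\begin{proof}
The set $\{F\le0\}$ is closed and nonempty. On it, $|\rho|<1$ and $a_\pm$ are bounded above. So the superlevel sets of $\gamma$ in it are compact, and a maximizer exists. Since $F$ and $\gamma$ increase in $a_+$, a maximizer satisfies $F=0$ and the Lagrange condition
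\[
\nabla F=2\big(\rho/\delta,\ \pi_+g_1(a_+),\ \pi_-g_1(a_-)\big)=\lambda\,(2m,1,1)\qquad\text{for some }\lambda>0 .
\]
These conditions are equivalent to \eqref{eq:system}, and they force $\rho\in(0,1)$. Conversely, if $q$ satisfies them and $q'\ne q$ is feasible, then strict convexity gives $0\ge F(q')>\lambda(\gamma(q')-\gamma(q))$. So $q$ is the unique maximizer. The feasible set does not depend on $m$, and $0<\rho^*<1$. Hence $\gamma^*$ is nondecreasing and $2$-Lipschitz.

Under \eqref{eq:change}, $H_\kappa(\rho,\beta_0)\ge\delta$ is equivalent to $F(q)\le0$, and likewise with strict inequalities. So $(\rho^*,\beta_0^*,\kappa^*)$ is the unique maximizer of $\kappa$ subject to $H_\kappa\ge\delta$, and $\kappa^*=\sup\{\kappa:\delta^*(\kappa)\ge\delta\}$. The point $q^*$ does not involve $\tau$. If $\delta<\delta^*(0)$, some $q$ has $\gamma(q)=0$ and $F(q)<0$, so $\gamma^*>0$. If $\gamma^*\ge0$, then $\delta^*(0)\ge H_0(\rho^*,\beta_0^*)\ge H_{\kappa^*}(\rho^*,\beta_0^*)\ge\delta$.

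Finally, the first constraint in \eqref{eq:var} reads $\sqrt{1-\rho^2}\,\xi\ge a_Y-G$. It forces $|\rho|<1$ and $|\xi|\ge\xi_q:=(a_Y-G)_+/\sqrt{1-\rho^2}$, and $\xi_q$ itself satisfies it. So a feasible $\xi$ exists if and only if $\E\xi_q^2\le1/\delta$, that is, $F(q)\le0$. At $q^*$ this is an equality, so $|\xi|=\xi_{q^*}$ a.s. The constraint makes $\xi$ positive wherever $\xi_{q^*}>0$. Hence $\xi=\xi_{q^*}$ a.s.
\end{proof}

\subsection{Step 4 --- Convergence on the separable event}

\begin{lem}\label{lem:conv}
For all $m,\delta>0$ we have $\hat q\approx q^*$, and hence $\hat\gamma\approx\gamma^*(m)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:rect}, with $h=v\ind\{y=\pm1\}$ and with $h=\ind\{v=a_y\}$, gives
\[
\frac1n\sum_{i\in I_\pm}v_i\approx\pi_\pm g_1(\hat a_\pm),\qquad\frac kn\approx\sum_\pm\pi_\pm\Phi(\hat a_\pm).
\]
Identities (i) and (ii) of Lemma~\ref{lem:three} now say that
\[
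\pi_\pm g_1(\hat a_\pm)\approx L\approx\frac{\hat\rho}{2m\delta}.
\]
Since $\hat q\ind_\cS$ is bounded in probability, identity (iii) becomes
\[
\frac1\delta\approx\frac kn+(\hat a_++\hat a_-+2m\hat\rho)L
\approx\sum_\pm\pi_\pm\big[\Phi(\hat a_\pm)+\hat a_\pm g_1(\hat a_\pm)\big]+\frac{\hat\rho^2}\delta
=F(\hat q)+\frac1\delta .
\]
So $\hat q$ solves \eqref{eq:system} up to a residual that is $\approx0$. The residual is continuous in $q$ and vanishes only at $q^*$. It is therefore bounded away from zero on each compact set $\{\|q\|\le R,\ \|q-q^*\|\ge\varepsilon\}$, and the claim follows.
\end{proof}

\subsection{Step 5 --- Phase transition and negative margin}

We take $\mu=me_1$ without loss of generality. Data sets with different signal strengths are built from the same $(y_i,z_i)$, so they share $\eta$ and $K$. In particular, $\hat\gamma$ is a $2$-Lipschitz function of $m$.

\begin{lem}[Phase transition]\label{lem:phase}
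If $\gamma^*(m)<0$, then $\P(\cS)\to0$. If $\gamma^*(m)>0$, then $\P(\cS)\to1$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:conv}, because $\hat\gamma>0$ on $\cS$.

For the second, we first show that $\P(\cS)\to1$ for all large signal strengths $m'$. If $w=0$, then
\[
2m'e_1+\sum_i\lambda_iy_iz_i=0\qquad\text{for some }\lambda\in\R^n\text{ with }\|\lambda\|_1=2 .
\]
The last $d-1$ coordinates say that $\lambda$ lies in the kernel of a $(d-1)\times n$ standard Gaussian matrix. This kernel is a uniformly distributed subspace of dimension $M=(n-d+1)_+$. So it has the law of the range of an $n\times M$ standard Gaussian matrix, and $\lim M/n<1$. By Lemma~\ref{lem:net}, w.h.p.\ all its elements satisfy $\|\lambda\|\le C_1\|\lambda\|_1/\sqrt n$, where $C_1$ depends only on $\delta$. Also $\sum_iz_{i1}^2\le4n$ w.h.p. The first coordinate and Cauchy--Schwarz then give $2m'\le4C_1$. Thus $\P(\cS)\to1$ whenever $m'>2C_1$.

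Now put $m_j=m+j\gamma^*(m)/4$. We have just shown that the data are separable w.h.p.\ at $m_j$ for some fixed large $j$. If they are separable w.h.p.\ at $m_{j+1}$, then Lemma~\ref{lem:conv} gives $\hat\gamma(m_{j+1})\conp\gamma^*(m_{j+1})\ge\gamma^*(m)$. By the Lipschitz property, $\hat\gamma(m_j)\ge\gamma^*(m)/2-o_\P(1)$. So they are separable w.h.p.\ at $m_j$. After finitely many steps we reach $m_0=m$.
\end{proof}

\begin{lem}[Negative margin]\label{lem:neg}
If $\delta>\delta^*(0)$, there is $c>0$ such that w.h.p.\ $t_+(\beta)+t_-(\beta)\le-c$ for all unit vectors $\beta$.
\end{lem}

\begin{proof}
Put $b(\beta)=\max_{p\in K}\ip{-p}{\beta}$, so that $t_+(\beta)+t_-(\beta)=\ip{\Delta}{\beta}-b(\beta)$.

Choose $m'>m$ with $\gamma^*(m')<0$, and let $\Delta'=2m'e_1+\eta$. By Lemma~\ref{lem:phase}, $-\Delta'\in K$ w.h.p. By \eqref{eq:lln}, the ratio $r=\|\Delta'\|/\|\Delta\|$ converges in probability to a constant greater than $1$. Given the labels and $\eta$, the chance that $K$ contains a given vector depends only on its length. Hence $-r\Delta\in K$ w.h.p.\ as well. On that event $r\ip{\Delta}{\beta}\le b(\beta)$, and so
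\[
t_+(\beta)+t_-(\beta)\le-(1-1/r)\,b(\beta)\qquad\text{for all }\beta .
\]

It remains to bound $b$ from below on the sphere. The numbers $\ip{\tilde z_i}{\beta}$ sum to zero in each class. The largest of $\ell$ numbers with sum zero is at least $1/(2\ell)$ times the sum of their absolute values. Using only the labels, choose $N=\lfloor n/2\rfloor-1$ disjoint pairs $(i,j)$ with $y_i=y_j$. Then
\[
b(\beta)=\sum_\pm\max_{i\in I_\pm}\ip{\mp\tilde z_i}{\beta}
\ge\frac1{2n}\sum_{i=1}^n|\ip{\tilde z_i}{\beta}|
\ge\frac1{2n}\sum_{(i,j)}|\ip{z_i-z_j}{\beta}|
=\frac{\|\Gamma\beta\|_1}{\sqrt2\,n},
\]
where $\Gamma$ is an $N\times d$ standard Gaussian matrix. Since $\delta>\delta^*(0)\ge H_0(0,0)=2$, we have $\lim d/N<1$. By Lemma~\ref{lem:net}, w.h.p.\ the right side exceeds a positive constant for all unit $\beta$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
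Parts (a) and (b) are Lemmas~\ref{lem:limit} and~\ref{lem:phase}. The second half of (c) follows from Lemmas~\ref{lem:geom}(a) and~\ref{lem:neg}, with $\bar\kappa=c/(1+\tau)$. From now on let $\delta<\delta^*(0)$, so that $\P(\cS)\to1$.

\medskip\noindent\textbf{(c), (d).}
Lemma~\ref{lem:conv} and \eqref{eq:change} give $(\hat\rho,\hat\beta_0,\hat\kappa)\conp(\rho^*,\beta_0^*,\kappa^*)$. When both labels occur, $0\le\hat\kappa\le\|\Delta\|$, and the fourth moment of $\|\Delta\|$ given the labels is $O(1+d^2\sigma^4)$. Here $\sigma^2\le2$, and $n\sigma^2$ is bounded outside an event of exponentially small probability. So $\sup_n\E\hat\kappa^4<\infty$, and $\hat\kappa$ converges in $L^2$.

\medskip\noindent\textbf{(e), and the TLD in (f).}
Given training data in $\cS$, the pair $(y,\hat f(x))$ has the law of $(Y,Y(\hat\rho m+G+Y\hat\beta_0))$. By (d), $\hat\nu_n^{\rm test}\to\nu_*^{\rm test}$ weakly. The limiting logit has no atom at zero, so the errors converge as stated.

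\medskip\noindent\textbf{The ELD in (f).}
Let $\psi(y,t)$ be continuous with $|\psi(y,t)|\le C(1+t^2)$. On $\cS$ we have $\hat f(x_i)=y_i(v_i+m\hat\rho)+\hat\beta_0$. Apply Lemma~\ref{lem:rect} to
\[
h(y,v;q)=\psi\big(y,\ y(v+m\rho)+\beta_0\big),
\]
where $\beta_0$ is the linear function of $q$ given by \eqref{eq:change}. The function $\bar h$ is continuous by dominated convergence, so $\int\psi\,d\hat\nu_n\conp\bar h(q^*)$. By \eqref{eq:change},
\[
\max\{G,a_Y^*\}+m\rho^*+Y\beta_0^*=\max\{s(Y)\kappa^*,\ \rho^*m+G+Y\beta_0^*\},
\]
and hence $\bar h(q^*)=\int\psi\,d\nu_*$.

Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments \cite[Theorem 6.9]{Villani}. Both can be tested with a countable family of functions $\psi$ as above. Every subsequence has a further subsequence along which all these integrals converge a.s. Therefore $W_2(\hat\nu_n,\nu_*)\conp0$.
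\end{proof}

\section{Technical lemmas}

Both lemmas are known (see \cite{Stein,BZ} and \cite{Kashin}). We include their short proofs.

\begin{lem}\label{lem:stein}
If $W:\R^d\to\R^d$ is $\ell$-Lipschitz and $\zeta\sim\N(0,I_d)$, then
\[
\E\big(\ip{\zeta}{W(\zeta)}-\dv W(\zeta)\big)^2\le\E\|W(\zeta)\|^2+\ell^2d .
\]
\end{lem}

\begin{proof}
Suppose first that $W$ is smooth with bounded derivatives. Put $D_jg=\zeta_jg-\partial_jg$. Integration by parts gives $\E[(D_jg)h]=\E[g\,\partial_jh]$, and $\partial_iD_jg=D_j\partial_ig+\ind\{i=j\}g$. Therefore
\[
\E[D_iW_i\,D_jW_j]=\E[W_i\,\partial_iD_jW_j]=\E[\partial_jW_i\,\partial_iW_j]+\ind\{i=j\}\,\E W_i^2 .
\]
Sum over $i,j$, and use $\sum_{i,j}\partial_jW_i\,\partial_iW_j\le\|\nabla W\|_{\rm F}^2\le\ell^2d$. For general $W$, mollify. The mollified maps are $\ell$-Lipschitz and converge uniformly, and their derivatives converge almost everywhere. Fatou's lemma concludes the proof.
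\end{proof}

\begin{lem}\label{lem:net}
Let $\Gamma$ be an $N\times M$ standard Gaussian matrix, where $N\to\infty$ and $M\le(1-\varepsilon)N$ for a fixed $\varepsilon>0$. There are constants $C_0$ and $c=c(\varepsilon)>0$ such that w.h.p.
\[
\|\Gamma v\|\le C_0\sqrt N\|v\|\quad\text{and}\quad\|\Gamma v\|_1\ge cN\|v\|\qquad\text{for all }v\in\R^M .
\]
\end{lem}

\begin{proof}
The first bound is the standard estimate for the norm of a Gaussian matrix. For $r\in(0,1)$, the unit sphere of $\R^M$ has an $r$-net of size at most $(3/r)^M$. See \cite[Theorem 4.4.5 and Corollary 4.2.13]{Vershynin} for both facts.

The density of $|G|$ is at most $1$, so $\E e^{-|G|/t}\le t$ for $t>0$. By Markov's inequality, $\P(\|\Gamma v\|_1\le tN)\le(et)^N$ for each unit $v$. Take $t=2C_0r$. The probability that $\|\Gamma v\|_1\le tN$ somewhere on the net is at most $(6eC_0r^\varepsilon)^N$, which tends to zero for a small fixed $r$. By the first bound, moving $v$ by at most $r$ changes $\|\Gamma v\|_1$ by at most $C_0rN$. So the second bound holds with $c=C_0r$.
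\end{proof}

\end{document}
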